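\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ssym}{\mathcal{S}_{\mathrm{sym}}}
\newcommand{\smax}{\mathcal{S}_{\mathrm{max}}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\csr}{C^*_r}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GR}{\textup{(GR)}}
\newcommand{\Cyc}{\textup{(Cyc)}}

\title[Cartan subalgebras of self-similar graph algebras]{A short proof of the Cartan theorem for self-similar graph $C^*$-algebras}
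\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Archey, Duwenig, Hua, McCormick, Norton and Yang proved that, under two dynamical hypotheses, the symmetric cycline subgroupoid of a pseudo-free self-similar graph $(\Z,E)$ yields a Cartan subalgebra of $\mathcal{O}_{\Z,E}$. We give a short, direct proof. The subgroupoid is the degree-zero part of the interior of the isotropy, and maximal abelianness comes from one Baumslag--Solitar relation in an isotropy group. No classification of vertices or of cycline triples is needed. The same argument shows that both hypotheses are necessary, and that the first alone guarantees a canonical Cartan subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

Exel and Pardo \cite{EP17} attached a $C^*$-algebra $\mathcal{O}_{G,E}$ to each self-similar action of a group $G$ on a finite graph $E$. Their class contains the algebras of Nekrashevych \cite{Nek04} and, already for $G=\Z$, the unital algebras of Katsura \cite{Kat08}. For a pseudo-free action of an amenable group, $\mathcal{O}_{G,E}$ is the reduced $C^*$-algebra of an ample Hausdorff groupoid $\calG_{G,E}$. This groupoid need not be effective, so the functions on its unit space need not form a Cartan subalgebra in the sense of Renault \cite{Ren08}.

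Brown, Nagy, Reznikoff, Sims and Williams \cite{BNRSW} showed that the interior $\Iso(\calG)^\circ$ of the isotropy of a groupoid $\calG$ gives a Cartan subalgebra when it is closed and abelian. Li and Yang \cite{LY19} applied this to locally faithful actions on strongly connected graphs. In general $\Iso(\calG_{G,E})^\circ$ is not abelian, even for a single loop, a case treated by Valente and Yang \cite{VY}. Criteria for smaller subgroupoids were developed in \cite{DGNRW,DWZ}. Using them, Archey, Duwenig, Hua, McCormick, Norton and Yang \cite{ADHMNY} obtained the following result for their \emph{symmetric cycline subgroupoid} $\ssym$. The terminology is recalled in Section~\ref{sec:pre}.

\begin{mainthm}[{\cite[Theorem 5.1]{ADHMNY}}]\label{thm:main}
Let $G=\Z=\langle a\rangle$ act self-similarly and pseudo-freely on a finite graph $E$ without sources. Suppose that:
\begin{enumerate}[leftmargin=16mm]
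\item[\GR] for each $g\in G$, every infinite path is $g$-generic or $g$-rare;
\item[\Cyc] $a^p|_C\notin\{a^p,a^{-p}\}$ whenever $C$ is a cycle with no entrance and $p\geq1$ is least such that $a^p$ fixes a vertex on $C$.
\end{enumerate}
Then $\csr(\ssym)$ is a Cartan subalgebra of $\csr(\calG_{\Z,E})$.
\end{mainthm}

The proof in \cite{ADHMNY}, which is the only one we know of, verifies the hypotheses of \cite[Corollary 4.5]{DWZ}. It establishes normality by a computation in coordinates, sorts the vertices into four types and the cycline triples on a cycle into three, and works out the commutation relations type by type. A further computation controls the sizes of conjugacy classes.

Our proof replaces this analysis by two observations about the standard degree map $c\colon\calG_{G,E}\to\Z$. The first is that
\[
\ssym=\Iso(\calG_{G,E})^\circ\cap c^{-1}(0),
\]
which makes $\ssym$ an open normal subgroupoid for formal reasons. The second is that the degree-zero part of each isotropy group is abelian. Hence an isotropy element of nonzero degree has a power which acts on that part as a power of $t$, for \emph{any} other element $t$ of nonzero degree in the same group. We take $t$ to be one turn around a cycle with no entrance. It satisfies a Baumslag--Solitar relation $t^{-1}ut=u^R$ with some $u\in\ssym$, and \Cyc{} says exactly that $R\neq\pm1$. This produces infinite conjugacy classes, and maximal abelianness follows.

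Two ingredients are taken from earlier work, and we prove both in full. Proposition~\ref{prop:criterion} is an elementary special case of the criterion of Duwenig, Williams and Zimmerman \cite{DWZ}, proved by the classical conjugacy-class argument that they also use. Lemma~\ref{lem:nonzero} is essentially contained in \cite[Lemma 5.6]{ADHMNY}. We quote only the construction of $\calG_{G,E}$ and the general facts listed in Subsection~\ref{ssec:cstar}.

With little extra work, the method also gives the following.

\begin{mainthm}\label{thm:extra}
Let $(G,E)$ be a pseudo-free self-similar graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $G=\Z$ and $\csr(\ssym)$ is Cartan in $\csr(\calG_{\Z,E})$, then \GR{} and \Cyc{} hold.
\item Let $G$ be torsion-free and abelian, and let $\smax$ be the centralizer of $\ssym$ in $\Iso(\calG_{G,E})^\circ$. Then $\csr(\smax)$ is Cartan in $\csr(\calG_{G,E})$ if and only if \GR{} holds.
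\end{enumerate}
\end{mainthm}

Part (i) is close to being implicit in \cite[Lemma 5.15 and Theorem 5.20]{ADHMNY}. Part (ii) extends \cite[Theorem B.1]{ADHMNY}, where $G=\Z$ and a weakened form of \Cyc{} is still assumed.

\subsection*{Structure of the paper}
Section~\ref{sec:pre} collects definitions. Section~\ref{sec:sym} describes $\ssym$, and Section~\ref{sec:cartan} proves Theorem~\ref{thm:main}. Appendix~\ref{app}, on which that proof does not depend, proves Theorem~\ref{thm:extra} and recovers the other two theorems from the introduction of \cite{ADHMNY}.

\subsection*{Notation and standing assumptions}
Throughout, $E$ is a finite directed graph in which every vertex receives an edge, and $G$ is a countable discrete group with identity $1$. We write $\Z=\langle a\rangle$ multiplicatively when it is the acting group. The indicator function of a set $V$ is $\one_V$.

\section{Preliminaries}\label{sec:pre}

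\subsection{Self-similar graphs}
Paths are written $e_1e_2\cdots$ with $s(e_i)=r(e_{i+1})$. The finite paths, including the vertices, form $E^*$. The infinite paths form a compact space $E^\infty$, with a basis of compact open sets $\mu E^\infty=\{\mu y: r(y)=s(\mu)\}$, $\mu\in E^*$. We write $y(0,m)$ for the initial segment of $y$ of length $m$. A \emph{cycle} is a path $C$ of positive length with $r(C)=s(C)$. It has \emph{no entrance} if each vertex on it receives only one edge.

A \emph{self-similar graph} $(G,E)$ consists of an action of $G$ on $E^*$ that preserves lengths and commutes with $r$ and $s$, together with a map $(g,\mu)\mapsto g|_\mu\in G$ such that $g|_v=g$ for vertices $v$ and
\[
g\cdot(\mu\nu)=(g\cdot\mu)(g|_\mu\cdot\nu),\qquad
g|_{\mu\nu}=(g|_\mu)|_\nu,\qquad
(gh)|_\mu=g|_{h\cdot\mu}\,h|_\mu .
\]
The group acts on $E^\infty$ by homeomorphisms via $(g\cdot y)(0,m)=g\cdot y(0,m)$, and $g\cdot(\mu y)=(g\cdot\mu)(g|_\mu\cdot y)$. We call $(G,E)$ \emph{pseudo-free} if $g\cdot\mu=\mu$ and $g|_\mu=1$ together force $g=1$. We assume this from now on.

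\begin{defn}[{\cite{Nek04}, \cite[Definition 5.17]{ADHMNY}}]
Let $U_g\subseteq E^\infty$ be the set of paths having a neighborhood that $g$ fixes pointwise. A path $x$ is \emph{$g$-generic} if $g\cdot x\neq x$ or $x\in U_g$. It is \emph{$g$-rare} if $g\cdot x=x$ and $x(0,N)E^\infty$ misses $U_g$ for some $N$.
\end{defn}

Since $g$ fixes every point of $\overline{U_g}$, the paths that are neither $g$-generic nor $g$-rare are those in $\overline{U_g}\setminus U_g$. Thus
\begin{equation}\label{eq:GR}
\text{\GR{} holds}\iff U_g\text{ is closed for every }g\in G.
\end{equation}

\subsection{The groupoid of a self-similar graph}
Let $Q$ be the group of sequences $\N\to G$ modulo eventual equality, on which $\Z$ acts by the right shifts $\calT_n$. Let $[g|_y]\in Q$ be the class of $m\mapsto g|_{y(0,m)}$. The groupoid $\calG=\calG_{G,E}$ consists of the elements
\[
[\mu,g,\nu;y]:=\bigl(\mu(g\cdot y);\ \calT_{|\mu|}([g|_y]),\,|\mu|-|\nu|;\ \nu y\bigr)\in E^\infty\times(Q\rtimes\Z)\times E^\infty,
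\]
where $s(\mu)=g\cdot s(\nu)$ and $y\in s(\nu)E^\infty$. The product is $(x;\xi;x')(x';\eta;x'')=(x;\xi\eta;x'')$. So $[\mu,g,\nu;y]$ has source $\nu y$ and range $\mu(g\cdot y)$. By \cite{EP17} and \cite[Theorem 5.8]{LY21}, $\calG$ is an ample Hausdorff groupoid with unit space $E^\infty$, and the \emph{cylinder sets}
\[
\calZ(\mu,g,\nu)=\{[\mu,g,\nu;y]:y\in s(\nu)E^\infty\}
\]
form a basis of compact open bisections. The \emph{degree} $c([\mu,g,\nu;y])=|\mu|-|\nu|$ is a continuous homomorphism $\calG\to\Z$.

We compute only with the following three rules:
\begin{gather}
[\mu,g,\nu;\tau y]=[\mu(g\cdot\tau),\,g|_\tau,\,\nu\tau;\,y],\label{eq:refine}\\
[\lambda,h,\mu;g\cdot y]\,[\mu,g,\nu;y]=[\lambda,hg,\nu;y],\label{eq:mult}\\
[\mu,g,\mu;y]\text{ is a unit}\iff g=1.\label{eq:unit}
\end{gather}
The first two restate the axioms of a self-similar graph. The third is pseudo-freeness: being a unit means that $g\cdot y=y$ and $g|_{y(0,m)}=1$ for large $m$.

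Write $\calG_x=s^{-1}(x)$, let $\calG(x)$ be the isotropy group at $x$, and put $\Iso(\calG)=\bigcup_x\calG(x)$. A subgroupoid $\calN\subseteq\Iso(\calG)$ is \emph{abelian} if every group $\calN(x)$ is, and \emph{normal} if $\gamma\calN(s(\gamma))\gamma^{-1}\subseteq\calN$ for all $\gamma\in\calG$.

\begin{defn}[\cite{LY19,ADHMNY}]
A triple $(\mu,g,\nu)$ is \emph{cycline} if $\calZ(\mu,g,\nu)\subseteq\Iso(\calG)$, that is, if $\mu(g\cdot y)=\nu y$ for all $y\in s(\nu)E^\infty$. It is \emph{symmetric} if $\mu=\nu$. The union of the cylinder sets of the symmetric cycline triples is $\ssym$.
\end{defn}

\subsection{Reduced $C^*$-algebras and Cartan subalgebras}\label{ssec:cstar}
The algebra $\csr(\calG)$ is the completion of $C_c(\calG)$ in the norm $\sup_x\|\pi_x(f)\|$, where $\pi_x(f)$ is the operator on $\ell^2(\calG_x)$ with matrix $(f(\alpha\beta^{-1}))_{\alpha,\beta}$. The functions $\one_V$, for $V$ a compact open bisection, span a dense subspace. We use three standard facts.
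\begin{itemize}
\item The inclusion $C_c(\calG)\subseteq C_0(\calG)$ extends to an injective contraction $\csr(\calG)\to C_0(\calG)$, under which products and adjoints are given by the usual convolution formulas \cite[Proposition II.4.2]{Ren80}. We therefore treat elements of $\csr(\calG)$ as continuous functions.
\item For an open subgroupoid $\calN$, extension by zero embeds $\csr(\calN)$ in $\csr(\calG)$ \cite[Lemma 2.7]{BFPR}.
\item A contractive projection onto a $C^*$-subalgebra is a conditional expectation (Tomiyama's theorem, \cite[Theorem 1.5.10]{BO}).
\end{itemize}
A unital subalgebra $B\subseteq A$ is \emph{Cartan} if it is maximal abelian, is the range of a faithful conditional expectation, and is \emph{regular}: the elements $n$ with $nBn^*\cup n^*Bn\subseteq B$ generate $A$.

\section{The symmetric cycline subgroupoid $\ssym$}\label{sec:sym}

\begin{prop}\label{prop:sym}
Let $(G,E)$ be a pseudo-free self-similar graph.
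\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ssym=\Iso(\calG)^\circ\cap c^{-1}(0)$, and this is an open normal subgroupoid containing the units.
\item If $G$ is abelian, then so is $\calG(x)\cap c^{-1}(0)$ for every $x$. In particular, $\ssym$ is abelian.
\item $\ssym$ is closed in $\calG$ if and only if \GR{} holds.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\mathcal{K}=\Iso(\calG)\cap c^{-1}(0)$, a normal subgroupoid. Comparing range and source gives
\begin{equation}\label{eq:K}
[\mu,g,\nu;y]\in\mathcal{K}\iff\mu=\nu\text{ and }g\cdot y=y.
\end{equation}

(i) By \eqref{eq:K}, the cylinder sets inside $\mathcal{K}$ are those of the symmetric cycline triples. So $\ssym=\mathcal{K}^\circ=\Iso(\calG)^\circ\cap c^{-1}(0)$. Products and inverses of open subsets of an \'etale groupoid are open. Hence the unit space and the sets $\ssym\ssym$, $\ssym^{-1}$ and $V\ssym V^{-1}$, for $V$ an open bisection, are open subsets of $\mathcal{K}$. They therefore lie in $\ssym$.

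(ii) By \eqref{eq:K} and \eqref{eq:refine}, any two elements of $\mathcal{K}(x)$ can be written as $[\mu,g,\mu;y]$ and $[\mu,h,\mu;y]$, with one sufficiently long initial segment $\mu$ of $x=\mu y$ and with $g\cdot y=h\cdot y=y$. They commute by \eqref{eq:mult}.

(iii) Closedness can be tested on the open cover by cylinder sets, and only those of the form $\calZ(\mu,g,\mu)$ can meet $\ssym$. Here $g$ fixes $v=s(\mu)$, and $y\mapsto[\mu,g,\mu;y]$ is a homeomorphism of $vE^\infty$ onto $\calZ(\mu,g,\mu)$. Under it, $\mathcal{K}$ corresponds to the fixed points of $g$, so $\mathcal{K}^\circ$ corresponds to $U_g\cap vE^\infty$. Since $U_g$ is the union of these sets over the finitely many $v$ fixed by $g$, the claim follows from \eqref{eq:GR}.
\end{proof}

The rest of $\Iso(\calG)^\circ$ lives over cycles with no entrance.

\begin{lem}\label{lem:nonzero}
A cylinder set of nonzero degree contains at most one element of $\Iso(\calG)$. Consequently, each $\gamma\in\Iso(\calG)^\circ\setminus\ssym$ is an isolated point of $\calG$, and $s(\gamma)=\lambda C^\infty$ for some $\lambda\in E^*$ and some cycle $C$ with no entrance.
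\end{lem}

\begin{proof}
Let $y\neq y'$ in $s(\nu)E^\infty$ share exactly $m$ initial edges. Then $\nu y$ and $\nu y'$ share exactly $|\nu|+m$, while $\mu(g\cdot y)$ and $\mu(g\cdot y')$ share exactly $|\mu|+m$. So $[\mu,g,\nu;y]$ and $[\mu,g,\nu;y']$ can both lie in $\Iso(\calG)$ only if $|\mu|=|\nu|$.

By Proposition~\ref{prop:sym}(i), $\gamma$ lies in some $\calZ(\mu,g,\nu)\subseteq\Iso(\calG)$ of nonzero degree. This set is then $\{\gamma\}$, so $s(\nu)E^\infty$ consists of one path $y$. As $E$ has no sources, every vertex on $y$ receives exactly one edge. As $E$ is finite, $y$ revisits a vertex, and from there on it repeats a cycle with no entrance.
\end{proof}

\section{Cartan subalgebras for $\mathcal{O}_{\Z,E}$}\label{sec:cartan}

We first reduce Theorem~\ref{thm:main} to a statement about conjugacy classes, and then verify that statement.

\subsection{A criterion}

\begin{prop}[cf.\ {\cite[Corollary 4.5]{DWZ}}]\label{prop:criterion}
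Let $\calN\subseteq\Iso(\calG)$ be a clopen, normal, abelian subgroupoid containing the units. Suppose that every $\gamma\in\Iso(\calG)^\circ\setminus\calN$ has infinitely many conjugates under $\calN(s(\gamma))$. Then $B=\csr(\calN)$ is a Cartan subalgebra of $A=\csr(\calG)$.
\end{prop}

\begin{proof}
The algebra $B$ is commutative and contains $C(E^\infty)$. For compact open bisections $V\subseteq\calG$ and $W\subseteq\calN$, normality gives $\one_V\one_W\one_V^*=\one_{VWV^{-1}}\in B$. The same holds for $V^{-1}$, so $B$ is regular.

Since $\calN$ is clopen, restriction maps $C_c(\calG)$ onto $C_c(\calN)$. The regular representation of $f|_{\calN}$ on $\ell^2(\calN_x)$ is a compression of $\pi_x(f)$. So restriction extends to a contractive projection $P\colon A\to B$, still given by restriction of functions. This conditional expectation is faithful because
\begin{equation}\label{eq:l2}
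P(b^*b)(x)=\sum_{\gamma\in\calG_x}|b(\gamma)|^2\qquad(b\in A,\ x\in E^\infty).
\end{equation}

Let $b\in A$ commute with $B$. Then $f(r(\gamma))b(\gamma)=b(\gamma)f(s(\gamma))$ for all $f\in C(E^\infty)$, so the open set $\{b\neq0\}$ lies in $\Iso(\calG)^\circ$. Given $\gamma\in\calG(x)$ and $u\in\calN(x)$, choose a compact open bisection $W$ with $u\in W\subseteq\calN$. Evaluating $\one_Wb=b\one_W$ at $u\gamma$ gives $b(\gamma)=b(u\gamma u^{-1})$. As the sum in \eqref{eq:l2} is finite, $b$ vanishes on every infinite $\calN(x)$-conjugacy class. Hence $b$ vanishes off $\calN$, and $b=P(b)\in B$.
\end{proof}

\subsection{Cartan subalgebras from $\ssym$}
Now let $G=\Z$.

\begin{lem}\label{lem:BS}
Let $x=\lambda C^\infty$, where $C$ is a cycle with no entrance, and let $p$ be as in \Cyc. Then every vertex on $C$ has stabilizer $\langle a^p\rangle$, and $a^p|_C=a^{pR}$ for some integer $R$. The elements
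\[
u=[\lambda,a^p,\lambda;C^\infty]\in\ssym(x),\qquad t=[\lambda C,1,\lambda;C^\infty]\in\calG(x)
\]
satisfy $t^{-1}ut=u^R$ and $c(t)=|C|$, and $u$ has infinite order.
\end{lem}

\begin{proof}
A vertex on $C$ is the range of exactly one path of each length. A group element fixing the vertex therefore fixes these paths and their sources. So all vertices on $C$ have the same stabilizer $\langle a^p\rangle$, which fixes $C$ and $C^\infty$. Since $s(\lambda)E^\infty=\{C^\infty\}$, we get $u\in\ssym(x)$, and $u$ has infinite order by \eqref{eq:mult} and \eqref{eq:unit}.

The equality $C^\infty=a^p\cdot(CC^\infty)=C(a^p|_C\cdot C^\infty)$ shows that $a^p|_C$ fixes $r(C)$, so $a^p|_C=a^{pR}$ for some $R$. By \eqref{eq:refine} with $\tau=C$, we have $u=[\lambda C,a^{pR},\lambda C;C^\infty]$. Now \eqref{eq:mult} gives
\[
ut=[\lambda C,a^{pR},\lambda;C^\infty]=tu^R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
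By Proposition~\ref{prop:sym} and \GR, the subgroupoid $\ssym$ is clopen, normal and abelian, and contains the units. By Proposition~\ref{prop:criterion}, it remains to show that each $\gamma\in\Iso(\calG)^\circ\setminus\ssym$ has infinitely many conjugates under $\ssym(x)$, where $x=s(\gamma)$.

The degree $k=c(\gamma)$ is nonzero. Passing to $\gamma^{-1}$ if necessary, assume $k>0$. By Lemma~\ref{lem:nonzero}, $x=\lambda C^\infty$ for a cycle $C$ with no entrance. Take $u$, $t$ and $R$ from Lemma~\ref{lem:BS}.

If $\gamma$ had only finitely many conjugates, it would commute with $u^m$ for some $m\geq1$. The element $\gamma^{|C|}t^{-k}\in\calG(x)$ has degree zero, so it also commutes with $u^m$, by Proposition~\ref{prop:sym}(ii). Therefore $t^k$ commutes with $u^m$, and
\[
u^m=t^{-k}u^mt^k=u^{mR^k}.
\]
Since $u$ has infinite order, $R^k=1$. Thus $a^p|_C=a^{\pm p}$, contradicting \Cyc.
\end{proof}

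\appendix

\section{The converse, and a Cartan subalgebra without \Cyc}\label{app}

We return to general $G$. The argument for Proposition~\ref{prop:sym}(i) shows that $\Iso(\calG)^\circ$ is a normal subgroupoid. The next lemma combines \cite[Theorem 5.20]{ADHMNY} with the link between closedness and conditional expectations found in \cite{BNRSW}.

\begin{lem}\label{lem:between}
Every subgroupoid $\calN$ with $\ssym\subseteq\calN\subseteq\Iso(\calG)^\circ$ is open. It is closed if and only if \GR{} holds, and this is the case whenever there is a conditional expectation $\Phi\colon\csr(\calG)\to\csr(\calN)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:nonzero}, the set $\calN\setminus\ssym$ consists of isolated points and meets each cylinder set at most once. So it is clopen, and the claims about $\calN$ being open or closed follow from Proposition~\ref{prop:sym}.

Given $\Phi$ and $\gamma\in\overline{\calN}$, choose a compact open bisection $V\ni\gamma$. For each compact open $W\subseteq V\cap\calN$, we have $\Phi(\one_V)\one_{s(W)}=\Phi(\one_W)=\one_W$. So $\Phi(\one_V)$ equals $1$ on $V\cap\calN$, and by continuity at $\gamma$. Elements of $\csr(\calN)$ vanish off $\calN$, so $\gamma\in\calN$.
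\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
(i) Lemma~\ref{lem:between} gives \GR. Suppose that \Cyc{} fails for $C$, and apply Lemma~\ref{lem:BS} with $\lambda=r(C)$ and $x=C^\infty$. Then $R=\pm1$, so $t^2$ commutes with $u$. By \eqref{eq:refine} and \eqref{eq:K}, every element of $\ssym(x)$ has the form $[C^j,a^{pm},C^j;x]=t^ju^mt^{-j}$. Hence $t^2$ centralizes $\ssym(x)$. The singleton $\{t^2\}=\calZ(C^2,1,r(C))$ is open and disjoint from $\ssym$. Its indicator function commutes with $\csr(\ssym)$ without belonging to it, a contradiction.

(ii) By definition, $\smax$ consists of the $\gamma\in\Iso(\calG)^\circ$ that commute with all of $\ssym(s(\gamma))$. It contains $\ssym$, and it is a normal subgroupoid because $\ssym$ and $\Iso(\calG)^\circ$ are. By Lemma~\ref{lem:between}, \GR{} is necessary, and it makes $\smax$ clopen. The kernel $\ssym(x)$ of $c\colon\smax(x)\to\Z$ is central and the image is cyclic, so $\smax(x)$ is abelian.

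Suppose that $\gamma\in\Iso(\calG)^\circ$ has only finitely many conjugates under $\ssym(x)$, where $x=s(\gamma)$. For each $u\in\ssym(x)$ there is then $m\geq1$ with $(\gamma u\gamma^{-1})^m=u^m$. The abelian group $\ssym(x)$ is torsion-free by \eqref{eq:mult} and \eqref{eq:unit}, so $\gamma u\gamma^{-1}=u$. (Torsion-freeness is used in the same way in \cite[Lemma 5.23]{ADHMNY}.) Thus $\gamma\in\smax$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{rem}
Every abelian subgroupoid between $\ssym$ and $\Iso(\calG)^\circ$ lies in $\smax$. So the maximal abelian subgroupoid constructed in \cite[Theorem B.1]{ADHMNY} equals $\smax$ under the hypotheses made there.
\end{rem}

\begin{rem}
The other two theorems in the introduction of \cite{ADHMNY} also follow. Proposition~\ref{prop:sym} and Lemma~\ref{lem:nonzero} give their structure theorem: $\ssym$ is open and normal, it is abelian when $G$ is, and $\Iso(\calG)^\circ\setminus\ssym$ is the union of the singleton cylinder sets of the non-symmetric cycline triples.

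Next let $G$ be abelian and let the action be genuine, so that $g|_\mu=g$ always. Then the action is pseudo-free and each sequence $g|_y$ is constant. Every isotropy group therefore embeds in $G\times\Z$ and is abelian. Applying Proposition~\ref{prop:criterion} and Lemma~\ref{lem:between} to $\calN=\Iso(\calG)^\circ$ shows that $\csr(\Iso(\calG)^\circ)$ is Cartan if and only if \GR{} holds.
\end{rem}

\end{document}
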